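# Compact Objects in Equivariant $E$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equivariant $E$-theory category of a countable group $G$ is not compactly generated when $G$ has a Kazhdan subgroup carrying a suitable real 2-cocycle, for instance when $G=SL_n(\mathbf Z)$ with $n\ge3$. We also prove that if $G$ is exact and $H^2(G,\mathbf R)\ne0$, then the compact operators on $\ell^2(G)$ are not an inductive limit of weakly semiprojective $G$-algebras.

## Introduction

Blackadar showed that every separable $C^*$-algebra is the limit of a sequence with semiprojective connecting maps, and asked whether the algebras themselves can be taken semiprojective ([3]). The answer is yes for UCT-Kirchberg algebras, by work of Enders ([10]), and Thiel obtained many further cases ([21]). Bunke and Duenzinger extended Blackadar's theorem to actions of a countable group $G$, and deduced that the equivariant $E$-theory category $E^G$ is compactly assembled ([5]). In that setting the counterpart of Blackadar's question is whether $E^G$ is *compactly generated*.

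Bunke and Duenzinger observed that the evident compact objects, the algebras $C_0(G/F)$ with $F$ finite, fail to generate for Kazhdan groups with a $\gamma$-element. They added that they do not expect $E^G$ to be compactly generated at all ([5], section 1.2). They have since shown that $K$-theory does not preserve compact morphisms ([6]). As far as we know, compact generation has not been decided for any group. The difficulty is that no description of all the compact objects is available.

Here we confirm their expectation for a large class of groups. It includes every Kazhdan group with $H^2(G,\mathbf R)\neq0$, every countable group containing $Sp_4(\mathbf Z)$, and $SL_n(\mathbf Z)$ for all $n\ge3$. For these groups we exhibit a type I $G$-algebra that is nonzero in $E^G$ but receives no nonzero morphism from any compact object. We also give a negative answer to Blackadar's question for $G$-algebras, whenever $G$ is exact and $H^2(G,\mathbf R)\neq0$, even if only weak semiprojectivity is required. Both questions remain open for the trivial group.

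Our argument has a parallel in Spielberg's study of weak semiprojectivity for Kirchberg algebras ([20]). There the algebra is placed at one end of a field over an interval, and its identity map is spread over a short subinterval, which constrains its $K$-theory. In a second step, an embedding of the algebra into a corner of itself lets one finite stage account for all later ones. Our field consists of compact operators, on which $G$ acts through projective representations with multiplier $e^{itc}$. Compactness spreads the identity over a short interval. Every other piece of the field is a translate of this one, so a compact object cannot detect any variation in the field. A Kazhdan projection does detect it.

Several ingredients have precedents. Proposition 2.3 resembles the homotopy invariance of twisted $K$-theory in [8], which rests instead on the Baum–Connes conjecture. Lemma 2.4 uses the rigidity of projective representations of Kazhdan groups, as in [18] and [14]. Lemma 1.3 is in the spirit of [12], and the test against a 2-cycle in Theorem 1.4 goes back to [15].

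Section 1 treats weak semiprojectivity, where the method is easiest to see. Section 2 contains the main theorem.

## 1. Weak Semiprojectivity and 2-Cocycles

Throughout, $G$ is a countable discrete group. A $G$-algebra is a $C^*$-algebra with an action of $G$, written $g\cdot a$. A real 2-cocycle is a function $c:G\times G\to\mathbf R$ with
$$c(h,k)+c(g,hk)=c(gh,k)+c(g,h).$$
For $t\in\mathbf R$ define unitaries on $\ell^2(G)$ by $\lambda_t(g)\delta_h=e^{itc(g,h)}\delta_{gh}$. Then $\lambda_t(g)\lambda_t(h)=e^{itc(g,h)}\lambda_t(gh)$.

Since $H^2(G,\mathbf R)=\operatorname{Hom}(H_2(G,\mathbf Z),\mathbf R)$, the class of $c$ is nonzero exactly when there is an integral 2-cycle $z=\sum_jn_j(g_j,h_j)$ with
$$\langle c,z\rangle=\sum_jn_jc(g_j,h_j)\ne0.$$
Being a cycle means that $\sum_jn_j([g_j]+[h_j]-[g_jh_j])=0$ in $\mathbf Z[G]$. Thus any function $\beta$ with nonzero complex values satisfies
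$$\prod_j\left(\frac{\beta(g_j)\beta(h_j)}{\beta(g_jh_j)}\right)^{n_j}=1.\tag{1}$$

The following is the equivariant form of the definition used in [9] and [20]; compare [19].

**Definition 1.1.** A separable $G$-algebra $A$ is *weakly $G$-semiprojective* if it has the following property. Let $B$ be a $G$-algebra, let $I$ be the closure of the union of an increasing sequence of invariant ideals $I_k$, and let $\pi:A\to B/I$ be an equivariant $*$-homomorphism. Then on any finite subset of $A$, $\pi$ can be approximated arbitrarily well by equivariant $*$-homomorphisms that lift equivariantly to some $B/I_k$.

**Lemma 1.2.** *Let $A$ be weakly $G$-semiprojective and let $p\in A$. There are a finite set $F\subseteq G$ and $\delta>0$ with the following property. If $B$ is a $G$-algebra and $\phi:A\to B$ is a $*$-homomorphism with*
$$\|g\cdot\phi(a)-\phi(g\cdot a)\|\le\delta\|a\|\qquad(g\in F,\ a\in A),$$
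*then there is an equivariant $*$-homomorphism $\psi:A\to B$ with $\|\psi(p)-\phi(p)\|<1$.*

*Proof.* Otherwise there are counterexamples $\phi_n:A\to B_n$ for finite sets $F_n$ increasing to $G$ and constants $\delta_n\to0$. They define an equivariant $*$-homomorphism $A\to\prod B_n/\bigoplus B_n$. Apply Definition 1.1 with $I_k=\bigoplus_{n\le k}B_n$. We obtain equivariant $*$-homomorphisms $\psi_n:A\to B_n$, for $n>k$, with $\limsup_n\|\psi_n(p)-\phi_n(p)\|<1$. This is a contradiction. ∎

**Lemma 1.3.** *Let $G$ be exact, let $F\subseteq G$ be finite, and let $\delta>0$. For every sufficiently small $s>0$ there is an isometry $T:\ell^2(G)\to\ell^2(G)\otimes\ell^2(G)$ such that*
$$\|(\lambda_{t+s}(g)\otimes1)T-T\lambda_t(g)\|\le\delta\qquad(g\in F,\ t\in\mathbf R).$$

*Proof.* By exactness ([4], Theorem 5.1.6) there are a finite set $S\subseteq G$ and unit vectors $a_x\in\ell^2(G)$, $x\in G$, such that $a_x(y)=0$ unless $xy^{-1}\in S$, and $\|a_{gx}-a_x\|\le\delta/2$ for $g\in F$. Define an isometry by
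$$T\delta_x=\sum_ya_x(y)\,e^{isc(xy^{-1},y)}\,\delta_x\otimes\delta_y.$$
With $k=xy^{-1}$, the cocycle identity reads $c(g,x)+c(k,y)=c(gk,y)+c(g,k)$. Hence the operator in the statement sends $\delta_x$ to
$$e^{itc(g,x)}\sum_y\left(a_x(y)e^{isc(g,k)}-a_{gx}(y)\right)e^{isc(gk,y)}\,\delta_{gx}\otimes\delta_y.$$
These vectors are orthogonal for different $x$. Each has norm at most $\delta/2+s\max_{F\times S}|c|$, which is at most $\delta$ for small $s$. ∎

The step $s$ does not depend on $t$. This is what allows us to repeat it.

**Theorem 1.4.** *Let $G$ be exact with $H^2(G,\mathbf R)\ne0$. Then $\mathcal K(\ell^2(G))$, with the action implemented by the left regular representation, is not an equivariant inductive limit of weakly $G$-semiprojective $G$-algebras.*

*Proof.* Choose $c$ and $z=\sum n_j(g_j,h_j)$ with $\langle c,z\rangle>0$, and put $\theta=\pi/\langle c,z\rangle$. Let $R$ be the finite set of all $g_j$, $h_j$ and $g_jh_j$. Fix $\epsilon>0$, to be specified in terms of $z$ alone.

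Suppose that $\mathcal K(\ell^2(G))=\varinjlim A_n$ with each $A_n$ weakly $G$-semiprojective. The matrix units satisfy $e_{1,g}\,(g\cdot e_{1,h})=e_{1,gh}$. So for large $n$ the algebra $A=A_n$ contains a projection $p$ whose image has rank one, and elements $v_g\in pA(g\cdot p)$, $g\in R$, with
$$\|v_gv_g^*-p\|<\epsilon,\qquad\|v_{g_j}(g_j\cdot v_{h_j})-v_{g_jh_j}\|<\epsilon.$$

Let $\mathcal K_t$ be $\mathcal K(\ell^2(G)\otimes\ell^2)$ with the action $\operatorname{Ad}(\lambda_t\otimes1)$. Call $t$ *good* if there is an equivariant $*$-homomorphism $\psi:A\to\mathcal K_t$ with $\psi(p)$ of rank one. Then $0$ is good.

Take $F$ and $\delta$ from Lemma 1.2, and apply Lemma 1.3 to $F$ and $\delta/2$ with $s=\theta/m$ for a large integer $m$. After identifying $\ell^2(G)\otimes\ell^2$ with $\ell^2$ in the multiplicity space, $\operatorname{Ad}(T\otimes1)$ is a $*$-homomorphism $\mathcal K_t\to\mathcal K_{t+s}$. It preserves rank, and it commutes with the elements of $F$ to within $\delta$ on the unit ball. Projections at distance less than one have equal rank, so Lemma 1.2 shows that $t+s$ is good whenever $t$ is. Hence $\theta$ is good.

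Let $\psi:A\to\mathcal K_\theta$ witness this, let $\xi$ be a unit vector in the range of $\psi(p)$, and put $\xi_g=(\lambda_\theta(g)\otimes1)\xi$. Then $\psi(v_g)=\beta(g)\,|\xi\rangle\langle\xi_g|$ for scalars $\beta(g)$, and the estimates above become
$$\left||\beta(g)|^2-1\right|<\epsilon,\qquad\left|\beta(g_j)\beta(h_j)e^{-i\theta c(g_j,h_j)}-\beta(g_jh_j)\right|<\epsilon.$$
If $\epsilon$ is small enough in terms of $\sum|n_j|$, the product in (1) is therefore within distance one of $e^{i\theta\langle c,z\rangle}=-1$. But that product equals $1$. ∎

The theorem applies, for example, to $\mathbf Z^2$ and to fundamental groups of closed orientable surfaces of positive genus.

## 2. The Main Theorem

We now work in the category $E^G$ of Guentner, Higson and Trout, whose objects are the separable $G$-algebras. Tensor products and crossed products are maximal. We use the following standard facts ([11], [5]).

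* **(E1)** $E^G$ is homotopy invariant, and short exact sequences of $G$-algebras give six-term exact sequences. The inclusion of a full corner, cut by an invariant multiplier projection, is invertible in $E^G$.
* **(E2)** The tensor product extends to a bifunctor on $E^G$. In each variable it preserves exact triangles and countable direct sums.
* **(E3)** The groups $K_*(A\rtimes G)$ depend only on the isomorphism class of $A$ in $E^G$.
* **(E4)** $E^G$ is the homotopy category of a stable $\infty$-category with countable colimits, in which inductive limits of sequences of $G$-algebras are colimits.

As in [5], an object $X$ is *compact* if its mapping space functor preserves countable filtered colimits. We need only the consequence that every morphism $X\to\varinjlim A_n$ factors through some $A_n$. The category is *compactly generated* if every object is a countable filtered colimit of compact objects.

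We next describe our fields. A *family* $u$ over a second countable locally compact $G$-space $P$ consists of a nonzero separable Hilbert space $\mathcal H$ and strongly continuous maps $u_g:P\to U(\mathcal H)$ such that
$$u_g(x)u_h(g^{-1}x)=\sigma_{g,h}(x)\,u_{gh}(x)$$
for scalar functions $\sigma_{g,h}$, called the *multiplier*. Let $\mathcal K(u)$ be $C_0(P,\mathcal K(\mathcal H))$ with the action
$$(g\cdot f)(x)=u_g(x)f(g^{-1}x)u_g(x)^*.$$
We write $\mathbf 1$ for the trivial one-dimensional family. Two operations will be used.

* **(F1)** If $u$ and $u'$ have the same multiplier, then $\mathcal K(u)$ is a full corner of $\mathcal K(u\oplus u')$. By (E1) the inclusion is invertible in $E^G$. In particular $\mathcal K(u)\cong\mathcal K(u')$ in $E^G$.
* **(F2)** If $v$ is a family over $P$ and $u$ is a family over an open invariant subset $P'$, then $u\otimes v$ is a family over $P'$ whose multiplier is the product of the two. Pointwise tensor product gives an equivariant $*$-homomorphism $\mathcal K(u)\otimes\mathcal K(v)\to\mathcal K(u\otimes v)$. These homomorphisms are associative.

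Fix a compact metrizable $G$-space $Z$, an open invariant subset $\Omega\subseteq Z$, and a 2-cocycle $c:G\times G\to C(Z,\mathbf R)$. The cocycle identity now reads
$$g\cdot c(h,k)+c(g,hk)=c(gh,k)+c(g,h).$$
The formula $\lambda_t(g)(z)\delta_h=e^{itc(g,h)(z)}\delta_{gh}$ defines a family $\lambda_t$ over $Z$ with multiplier $e^{itc}$. Letting $t$ vary in an interval, on which $G$ acts trivially, we put
$$\begin{aligned}
D&=\mathcal K(\lambda_t)&&\text{over }[0,1)\times\Omega,\\
V^\delta&=\mathcal K(\lambda_t)&&\text{over }[0,\delta]\times Z,\\
W^\delta&=\mathcal K(\lambda_{-t})&&\text{over }[0,\delta]\times Z.
\end{aligned}$$
Evaluation at $t=0$ maps both $V^\delta$ and $W^\delta$ onto $V^0=\mathcal K(\lambda_0)$.

The family $\lambda_0$ has trivial multiplier. Let $\iota:\mathbf C\to\mathcal K(\lambda_0\oplus\mathbf 1)$ send $1$ to the projection onto the second summand. By (F1) there is a unique $\kappa\in E^G(\mathbf C,V^0)$ whose composition with the corner inclusion is $\iota$.

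**Definition 2.1.** A separable $G$-algebra $X$ has *Property I* (for *interval*) if for some $\delta>0$ there are morphisms
$$s\in E^G(X,X\otimes V^\delta),\qquad s'\in E^G(X,X\otimes W^\delta),$$
both of which become $1_X\otimes\kappa$ on evaluation at $t=0$.

By restriction, $\delta$ may always be decreased.

**Lemma 2.2.** *If $X$ is compact, then $Y\otimes X$ has Property I for every separable $G$-algebra $Y$.*

*Proof.* The algebra $X\otimes V^0$ is the inductive limit of the algebras $X\otimes V^{1/n}$ under restriction, and also of the algebras $X\otimes W^{1/n}$. By compactness, $1_X\otimes\kappa$ factors through a finite stage of each sequence. This gives $s$ and $s'$ for $X$. For $Y\otimes X$ use $1_Y\otimes s$ and $1_Y\otimes s'$. ∎

**Proposition 2.3.** *If $X$ has Property I, then $E^G(X,Y\otimes D)=0$ for every separable $G$-algebra $Y$.*

*Proof.* We may take $\delta=1/N$ for an integer $N$. Write $V=V^\delta$ and $W=W^\delta$. The family $\lambda_{-t}\otimes\lambda_t$ has trivial multiplier, so we may form
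$$U=\mathcal K\bigl((\lambda_{-t}\otimes\lambda_t)\oplus\mathbf 1\bigr)\quad\text{over }[0,\delta]\times Z.$$
Let $\mu:W\otimes V\to U$ be the map of (F2) followed by the corner inclusion. Let $\eta:\mathbf C\to U$ send $1$ to the projection onto the summand $\mathbf 1$.

We first claim that
$$(1_X\otimes\mu)\circ(s'\otimes1_V)\circ s=1_X\otimes\eta.\tag{2}$$
Let $U^0$, $\mu^0$, $\eta^0$ be the corresponding objects at $t=0$. Evaluation $U\to U^0$ is invertible in $E^G$, because on the full corners given by $\mathbf 1$ it is the homotopy equivalence $C([0,\delta]\times Z)\to C(Z)$. It therefore suffices to check (2) after evaluation, where it follows from
$$\mu^0\circ(\kappa\otimes\kappa)=\eta^0.$$
To verify this equation, include $U^0$ as a full corner in $\mathcal K\bigl((\lambda_0\oplus\mathbf 1)\otimes(\lambda_0\oplus\mathbf 1)\bigr)$, identifying $\mathbf 1$ with $\mathbf 1\otimes\mathbf 1$. By the definition of $\kappa$, both sides become the homomorphism sending $1$ to the projection onto $\mathbf 1\otimes\mathbf 1$. This proves (2).

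Now fix $a\in\mathbf R$ and let $D_a=\mathcal K(\lambda_{a+t})$ over $[0,\delta)\times\Omega$. We show that every $f\in E^G(X,Y\otimes D_a)$ is zero. By (F2) we have a homomorphism
$$m:D_a\otimes U\to D_a',\qquad D_a'=\mathcal K\Bigl(\lambda_{a+t}\otimes\bigl((\lambda_{-t}\otimes\lambda_t)\oplus\mathbf 1\bigr)\Bigr).$$
The map $j=m\circ(1_{D_a}\otimes\eta)$ is the inclusion of $D_a$ as a full corner of $D_a'$, so it is invertible in $E^G$. Using (E2) and (2),
$$\begin{aligned}
(1_Y\otimes j)\circ f&=(1_Y\otimes m)\circ(f\otimes1_U)\circ(1_X\otimes\eta)\\
&=\bigl(1_Y\otimes(m\circ(1_{D_a}\otimes\mu))\bigr)\circ(f\otimes1_{W\otimes V})\circ(s'\otimes1_V)\circ s.
\end{aligned}$$

By associativity in (F2), the homomorphism $m\circ(1_{D_a}\otimes\mu):D_a\otimes W\otimes V\to D_a'$ factors through
$$\mathcal K(\lambda_{a+t}\otimes\lambda_{-t})\otimes V,$$
where the first factor is taken over $[0,\delta)\times\Omega$. The multiplier of $\lambda_{a+t}\otimes\lambda_{-t}$ is $e^{iac}$, which does not depend on $t$. By (F1) the first factor is isomorphic in $E^G$ to $C_0([0,\delta))\otimes\mathcal K(\lambda_a|_\Omega)$, and this algebra is equivariantly contractible. Hence $(1_Y\otimes j)\circ f=0$, and so $f=0$.

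Finally, the parts of $D$ over the sets $[0,k/N)\times\Omega$ form a finite chain of invariant ideals with successive quotients $D_{k/N}$, $0\le k<N$. The maximal tensor product preserves exact sequences, so the result follows from (E1). ∎

No assumption on $G$ has been used so far in this section. Property (T) enters in showing that $D$ can be nonzero.

**Lemma 2.4.** *Suppose that $\Omega=G/H$, where $H$ has property (T). Let $\omega_0$ be the trivial coset, and suppose that the cocycle $b(g,h)=c(g,h)(\omega_0)$ on $H$ has nonzero class in $H^2(H,\mathbf R)$. Then $K_0(D\rtimes G)\ne0$.*

*Proof.* Let $D_H=C_0([0,1),\mathcal K(\ell^2(G)))$ be the fibre of $D$ over $\omega_0$. By Green's imprimitivity theorem, $D\rtimes G$ is Morita equivalent to $D_H\rtimes H$.

The action of $H$ on $D_H$ is implemented by the unitary multipliers $\lambda(h):t\mapsto\lambda_t(h)(\omega_0)$. If $U_h$ are the canonical unitaries of the crossed product, then the unitaries $w_h=\lambda(h)^*U_h$ commute with $D_H$ and satisfy
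$$w_gw_h=e^{-itb(g,h)}w_{gh}.$$
Hence $D_H\rtimes H\cong J\otimes\mathcal K(\ell^2(G))$, where $J$ is the twisted crossed product of $C_0([0,1))$ by the trivial action of $H$ and this multiplier. An irreducible representation of $J$ is a pair $(t,w)$, with $t\in[0,1)$ and $w$ an irreducible projective representation of $H$ with multiplier $e^{-itb}$. Let $\chi$ be the character given by $t=0$ and the trivial representation.

We claim that $\{\chi\}$ is open in the spectrum of $J$. If not, $\chi$ is a weak* limit of vector states of irreducible representations $(t_n,w^{(n)})$ different from $\chi$ ([7], section 3.4). Thus $t_n\to0$, and there are unit vectors $\xi_n$ with
$$\langle w^{(n)}_h\xi_n,\xi_n\rangle\to1\qquad(h\in H).$$
Conjugation by $w^{(n)}$ is an ordinary unitary representation of $H$ on the Hilbert–Schmidt operators, and the rank one projections $e_n$ onto $\xi_n$ are asymptotically invariant. By property (T), the distance from $e_n$ to the invariant vectors tends to zero ([2], Proposition 1.1.9).

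The invariant vectors are scalar operators, by irreducibility. In dimension at least two, a rank one projection has Hilbert–Schmidt distance at least $1/\sqrt2$ from the scalars. So $w^{(n)}$ is one-dimensional for large $n$.

Choose an integral 2-cycle $z$ of $H$ with $\langle b,z\rangle\ne0$. Equation (1), applied to $\beta=w^{(n)}$, gives $e^{-it_n\langle b,z\rangle}=1$. Hence $t_n=0$ for large $n$. The $w^{(n)}$ are then characters of $H$ converging to the trivial character, so they are eventually trivial, again by property (T). This contradiction proves the claim.

The ideal of $J$ corresponding to $\{\chi\}$ has a single irreducible representation, of dimension one, so it is isomorphic to $\mathbf C$. Its unit is a projection $q$ with $\chi(q)=1$. Therefore $[q]\ne0$ in $K_0(J)$. ∎

**Theorem 2.5.** *Let $G$ be a countable group, let $H$ be a subgroup with property (T), and let $b$ be a real 2-cocycle on $H$ with nonzero class in $H^2(H,\mathbf R)$. Assume that $b$ is bounded, or that $H$ has finite index, or that $b$ extends to a cocycle on $G$. Then there is a separable type I $G$-algebra $D$, nonzero in $E^G$, such that*
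$$E^G(X,D)=0\quad\text{and}\quad X\otimes D\cong0$$
*for every compact object $X$. In particular $E^G$ is not compactly generated. Moreover, the tensor unit $\mathbf C$ does not lie in the localizing subcategory generated by the compact objects.*

*Proof.* We first produce a cocycle $c$ on $G$, with values in the bounded real functions on $G/H$, such that $c(g,h)(\omega_0)=b(g,h)$ for $g,h\in H$. If $b$ extends to $G$, use constant functions. Otherwise choose a section $r:G/H\to G$ with $r(\omega_0)=1$, and put
$$\alpha(g,\omega)=r(\omega)^{-1}g\,r(g^{-1}\omega)\in H,\qquad c(g,h)(\omega)=b\bigl(\alpha(g,\omega),\alpha(h,g^{-1}\omega)\bigr).$$
Since $\alpha(gh,\omega)=\alpha(g,\omega)\alpha(h,g^{-1}\omega)$, this is a cocycle. It has the required value at $\omega_0$. Each $c(g,h)$ is bounded, because either $b$ is bounded or $G/H$ is finite.

Let $C(Z)$ be the unital $C^*$-subalgebra of $\ell^\infty(G/H)$ generated by $c_0(G/H)$ and the translates of the functions $c(g,h)$. Then $Z$ is a compact metrizable $G$-space containing $\Omega=G/H$ as an open invariant subset. Let $D$ be the algebra constructed from these data. It is nonzero in $E^G$ by Lemma 2.4 and (E3).

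Let $X$ be compact. By Lemma 2.2, both $X$ and $D\otimes X$ have Property I. Proposition 2.3 gives $E^G(X,D)=0$, and also $E^G(D\otimes X,X\otimes D)=0$. The second equation says that $X\otimes D\cong0$.

The suspension of a compact object is compact. So the conditions $E^G_*(X,D)=0$ and $X\otimes D\cong0$ hold for all compact $X$, and each passes to exact triangles, countable direct sums and retracts. Both therefore hold throughout the localizing subcategory generated by the compact objects, which contains all countable filtered colimits of compact objects. The first condition fails for $X=D$, and the second fails for $X=\mathbf C$. ∎

The same conclusion holds for the presentable version of $E^G$ in [5], since its compact objects all lie in the separable category.

**Corollary 2.6.** *The category $E^G$ is not compactly generated in each of the following cases.*

1. *$G$ has property (T), and some finite index subgroup $H$ has $H^2(H,\mathbf R)\neq0$.*
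2. *$G$ contains a hyperbolic group $H$ with property (T) and $H^2(H,\mathbf R)\ne0$.*
3. *$G$ contains $Sp_{2n}(\mathbf Z)$ for some $n\ge2$.*
4. *$G=SL_n(\mathbf Z)$ with $n\ge3$.*

*Proof.* Case 1 follows because property (T) passes to finite index subgroups. In case 2, every class in $H^2(H,\mathbf R)$ has a bounded representative ([17]).

For case 3, the preimage of $Sp_{2n}(\mathbf Z)$ in the universal cover of $Sp_{2n}(\mathbf R)$ is a central extension by $\mathbf Z$, and it has property (T) ([2], section 1.7). It therefore has no nonzero homomorphism to $\mathbf R$, so its extension class is nonzero in real cohomology. This class is a multiple of the class of the Maslov cocycle, which is bounded ([1]).

For case 4 with $n\ge4$, note that $SL_n(\mathbf Z)$ contains $Sp_4(\mathbf Z)$. For $n=3$, the principal congruence subgroup of level three has cohomological dimension three, Euler characteristic zero, and third Betti number $27$ ([13], [16]). Its first Betti number vanishes by property (T), so its second Betti number is $26$, and case 1 applies. ∎
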